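# Study of $B_s\to\eta_c(J/\psi)D$ decay with the heavy quark expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $W$-exchange decays $B_s\to\eta_c(J/\psi)D$ are calculated at order $\alpha_s$ without model wave functions. Under the factorization hypothesis used in earlier work, we obtain the amplitudes in closed form, including the first-order corrections in $\Lambda/m_b$, $\Lambda/m_c$, $m_s/m_b$ and the squared charmonium velocity. The only hadronic inputs are masses and decay constants. The branching ratios for $\eta_c\overline D$, $\eta_cD$, $J/\psi\overline D$, $J/\psi D$ are $3\times10^{-8}$, $4\times10^{-9}$, $2\times10^{-9}$, $2\times10^{-10}$, with an estimated uncertainty of a factor of three. They lie one to two orders of magnitude below the existing predictions. The relative strong phase of the $D$ and $\overline D$ amplitudes vanishes at this order. We also identify leading-power terms that violate factorization, and relate them, for the $\eta_c$ modes, to lifetime and mixing matrix elements.

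PACS numbers: 13.25.Hw, 12.39.Hg, 14.40.Nd

---

Searches for neutral $B$ decays into a charmonium and a $D$ meson have reached the range of the theoretical estimates. With 9 fb$^{-1}$, LHCb finds at 90% confidence level [1]

$$\mathcal{BR}(B_d\to J/\psi\overline D)<9.6\times10^{-7},\qquad \mathcal{BR}(B_s\to J/\psi\overline D)<1.0\times10^{-6}. \tag{1}$$

These decays require $W$ exchange, so they test the treatment of annihilation amplitudes directly.

Let $H=\eta_c,J/\psi$ and $q=s,d$. After a Fierz transformation the effective Hamiltonian [2] is

$$\mathcal H_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{uq}^*\Big\{a_2(\bar qb)(\bar cu)+2C_1(\bar qT^ab)(\bar cT^au)\Big\}+(c\leftrightarrow u)+{\rm H.c.} \tag{2}$$

Each bracket is a $V-A$ current, and $a_2=C_2+C_1/3$. The first term gives $B_q\to H\overline D$ (class I), with CKM factor $V=V_{cb}V_{uq}^*$. The second gives $B_q\to HD$ (class II), with $V=V_{ub}V_{cq}^*$. We compute the charge-conjugate amplitudes.

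The hadronic matrix elements have been treated in three ways.

(1) Eilam, Ladisa and Yang [3] observed that the gluon creating the $c\bar c$ pair is hard. They calculated the class I decays of $B_d$ with a $\delta$-function ansatz for each meson.

(2) The perturbative QCD (pQCD) approach was applied to $B_d$ by Li, Lü and Qiao [4], and to the four $B_s$ modes by Sun, Xiong, Yang and Lu [5]. The latter work, which is the closest to ours, compares six combinations of wave functions and finds them to be the main source of error.

(3) Intrinsic charm [6] and final-state rescattering [7] give model estimates of $10^{-6}$ to $10^{-4}$ for $B_d\to J/\psi\overline D$.

We show that no shape of a wave function is needed. The amplitudes can be expanded in local operators, and through first order the equations of motion fix all the factorized matrix elements. A local expansion of $W$ exchange was introduced by Evans, Grinstein and Nolte for $\overline B\to D^{(*)0}e^+e^-$ [8]. We combine that idea with nonrelativistic QCD [9] for the charmonium.

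Subscripts $1,2,3$ refer to $B_q$, $H$, $D$, with masses $m_i$, decay constants $f_i$ and four-velocities $v_i$. The gluon creates one constituent of $H$ and the heavy constituent of $D$. We define

$$k=\tfrac12m_2v_2+m_cv_3,\qquad k_i=k\cdot v_i,\qquad v_{ij}=v_i\cdot v_j,\qquad t=r^2=\frac{m_c^2}{m_b^2},\qquad\Delta=1-t. \tag{3}$$

The gluon is emitted from (a) the $b$ quark, (b) the spectator, or (c) the charm line or (d) the up line of the weak vertex. In the heavy quark limit, $m_bv_1=2m_cv_2+m_cv_3$, and therefore

$$k^2=\tfrac12(m_b^2-m_c^2)\simeq10.5\ {\rm GeV}^2. \tag{4}$$

The quark denominators of (a)–(d) are then $-2k^2$, $k^2$, $2k^2$, $k^2$. All of them are hard, so they can be expanded in the soft momenta.

We work at order $\alpha_s$ and make two assumptions, both also made in [3–5].

(i) The charmonium is a color-singlet $c\bar c$ state that exchanges no soft gluons with the other mesons.

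(ii) The $B_q$ and $D$ matrix elements factorize. This assumption is removed at leading power below.

The expansion parameters are built from

$$\bar\Lambda_B=m_1-m_b,\qquad\bar\Lambda_D=m_3-m_c,\qquad z=\langle v^2\rangle=\frac{m_2^2}{4m_c^2}-1. \tag{5}$$

The last equality is the Gremm–Kapustin relation [10]. We also count $m_q/m_b$ and $3a_2/C_1$ as first-order quantities.

Our main result, derived in Appendices A and B, is

$$\boxed{\;|\mathcal A|=\frac{G_F}{\sqrt2}\,|V|\,\frac{4\pi\alpha_sC_1}{27}\,\Big(\prod_{i=1}^3f_im_i\Big)\,\mathcal T\,(1+\delta)\;} \tag{6}$$

with

$$\mathcal T=\frac{N_a}{k^2(2m_bk_1-k^2)}+\frac{N_b}{k^4}, \tag{7}$$

$$\delta=\frac1{P_0}\Big[\frac{\bar\Lambda_B}{m_b}P_B+\frac{m_q}{m_b}P_q+\frac{\bar\Lambda_D}{m_c}P_D+zP_H+\frac{3a_2}{C_1}P_c\Big]. \tag{8}$$

The functions $P(t)$ are listed in Table I. The numerators are

$$(N_a,N_b)=(X-2m_bZ,\ Y)\ \ \text{for class I},\qquad(N_a,N_b)=(Y-2m_bZ,\ X)\ \ \text{for class II}. \tag{9}$$

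Put $\chi_3=m_3/m_c$. For $\eta_c$, with $\chi_2=m_2/2m_c$,

$$X=4v_{12}k_3+2\chi_2\chi_3k_1,\qquad Y=4v_{13}k_2+2\chi_2\chi_3k_1,\qquad Z=2v_{12}v_{13}-v_{23}-\chi_2\chi_3. \tag{10}$$

For $J/\psi$, with $\chi_2=1-z/6$ and $S=2\chi_2(m_1v_{12}-\chi_3k_2)$,

$$X=e\,(4k_3-S),\qquad Y=e\,(4m_1v_{13}/\chi_3+S),\qquad Z=e\,(2v_{13}-m_1/m_3). \tag{11}$$

Here $e=\varepsilon\cdot v_1=p/m_2$, where $\varepsilon$ is the longitudinal polarization vector and $p$ is the decay momentum. The branching ratio is $\tau p|\mathcal A|^2/(8\pi m_1^2)$.

Substituting the inputs of Table II in these formulas gives Table III. We draw the following conclusions.

(1) *The rates are much smaller than in pQCD.* The central values of [5] exceed ours by factors of 7 to 76. The hard kernels agree in the heavy quark limit (Appendix C), so the difference arises beyond that limit.

The $D$ wave function of [5] gives the light quark a mean momentum fraction $\frac12-C_D/10=0.43$ in both Dirac structures. For our $m_c$, Eq. (A2) requires $0.25$ in the pseudoscalar structure and $0.33$ in the axial one. At the typical fractions $(0.17,0.5,0.43)$ of [5], the gluon and spectator virtualities in $\eta_c\overline D$ are 8.0 and 3.7 GeV$^2$, compared with 10.4 and 7.0 GeV$^2$ here. Transverse momenta lower them further. These effects go in the direction of the discrepancy, but we have not repeated the numerical integration of [5].

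(2) *The first-order corrections are large.* For $\eta_c\overline D$ they raise the amplitude by a factor 2.4 over the strict heavy quark limit. A factor 1.6 of this is the ratio $m_1m_2m_3/(2m_c^2m_b)$, which we keep exactly. We assign a further 30% to each amplitude for omitted terms. This is an estimate and not a bound. Even if this error and both errors of Table III are applied upward together, each rate stays below the smallest central value of [5].

(3) *Ratios are more stable.* With the $m_c$ and scale errors added in quadrature, we find for $B_s$

$$\frac{\mathcal{BR}(\eta_cD)}{\mathcal{BR}(\eta_c\overline D)}=0.13^{+0.04}_{-0.02},\qquad\frac{\mathcal{BR}(J/\psi D)}{\mathcal{BR}(J/\psi\overline D)}=0.092\pm0.015,\qquad\frac{\mathcal{BR}(J/\psi\overline D)}{\mathcal{BR}(\eta_c\overline D)}=0.065^{+0.015}_{-0.012}. \tag{12}$$

The six models of [5] give $0.13$–$0.23$, $0.21$–$0.38$ and $0.04$–$0.06$.

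(4) *There is no relative strong phase at order $\alpha_s$.* No propagator is on shell, so the operator coefficients are real. Matrix elements of local operators between one-meson states are real by time reversal, up to conventions. The two classes therefore have a relative strong phase of $0$ or $\pi$, and this does not require assumption (ii). The large phases found in [5] come from propagator poles inside the convolution integrals, which appear at no finite order of our expansion.

(5) *Assumption (ii) omits terms of leading power.* These are color-octet four-quark operators, which are absent from [3–5]. The recoil is small, $v_{13}=1.17$ for $B_s\to\eta_cD$. At zero recoil and $a_2=0$, Appendix D shows that dropping (ii) multiplies the $\eta_c$ amplitudes by

$$\mathcal R_{\rm I}=\frac{5B_1+4B_2}{9}+\frac{20\epsilon_2-41\epsilon_1}{12},\qquad\mathcal R_{\rm II}=\frac{B'_1+8B'_2}{9}+\frac{\epsilon'_1+32\epsilon'_2}{6}. \tag{13}$$

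The $B_i$ and $\epsilon_i$ are the bag parameters of the $B^+/B_d$ lifetime ratio. Sum rules at 1.5 GeV give $B_i=1.00\pm0.02$ and $\epsilon_i$ compatible with zero within $0.02$ [11]. Hence $\mathcal R_{\rm I}=1.00\pm0.08$.

Two combinations of the primed parameters are the static mixing parameters, $\tilde B_1=0.910^{+0.023}_{-0.031}$ and $\tilde B_2=0.923^{+0.029}_{-0.035}$ [12]. With the large-$N_c$ values $B'_i=1$,

$$\mathcal R_{\rm II}=\frac{12+17\tilde B_1-20\tilde B_2}{9}=1.0\pm0.1. \tag{14}$$

These numbers support (ii) at about the 10% level. They neglect recoil and running, and a lattice calculation for charmed mesons [13] differs from the sum rules in $\epsilon_1$. The $J/\psi$ amplitudes vanish at zero recoil, so forward matrix elements do not fix their corrections.

For the $U$-spin partners, Table III gives $1.9\times10^{-8}$ for $B_d\to J/\psi\overline D$ and $3.8\times10^{-7}$ for $B_d\to\eta_c\overline D$. Reference [3] found $7.3\times10^{-8}$ and $1.5\times10^{-7}$, with older inputs and without the transverse-derivative terms of Appendix A. Reference [4] found $3.45\times10^{-6}$ and $1.28\times10^{-5}$, and the first of these central values exceeds the limit in Eq. (1). Our amplitudes give

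$$\frac{\mathcal{BR}(B_s\to J/\psi\overline D)}{\mathcal{BR}(B_d\to J/\psi\overline D)}=0.115. \tag{15}$$

This equals $|V_{us}/V_{ud}|^2(f_{B_s}/f_{B_d})^2(p_s/p_d)^3$ to within 1%. Together with Eq. (1) it implies $\mathcal{BR}(B_s\to J/\psi\overline D)\lesssim1.1\times10^{-7}$, nine times below the direct limit.

The $B_d$ mode is the most promising experimental test. Through Eq. (15), the results of [5] correspond to $\mathcal{BR}(B_d\to J/\psi\overline D)=(1.3\text{–}3.8)\times10^{-7}$. A search about seven times more sensitive than [1] would cover that range, while we expect no signal there. The $B_s$ modes are much harder to observe than previously thought.

In summary, Eqs. (6)–(11) replace the wave-function models for $B_s\to\eta_c(J/\psi)D$ by closed expressions, which are complete through first order under assumptions (i) and (ii). They lower the predicted rates by one to two orders of magnitude. We have not proved factorization to all orders. Nor have we calculated the order-$\alpha_s^2$ terms, the second-order power corrections, or the color-octet components of the charmonium. The absolute rates therefore remain uncertain by about a factor of three.

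## Appendix A: The meson projectors

We write $\hat a=\gamma\cdot a$, ${\rm tr}=\frac14{\rm Tr}$, $\Gamma^\mu=\gamma^\mu(1-\gamma_5)$ and $\partial_\alpha=\partial/\partial k^\alpha$. The symbol $\perp$ means orthogonal to the velocity of the meson under discussion. Each projector carries a factor $f_im_i/12$ and a unit color matrix. Overall phases are dropped.

For $\overline B_q$, let the $b$ quark have momentum $p_b=m_bv_1+\rho$, so that the spectator has $l=\bar\Lambda_Bv_1-\rho$. The leading projector is $\mathcal M=(1+\hat v_1)\gamma_5$. The matrix element with one derivative is known [14], and we recall its derivation.

Spin symmetry and the static equation of motion allow only $\rho^\alpha\mathcal M\to c\,\mathcal M\gamma_\perp^\alpha$. The Dirac equation of the spectator gives $-\bar\Lambda_B+m_q-3c=0$. Thus $c=-\Lambda'/3$, with $\Lambda'=\bar\Lambda_B-m_q$.

The small component $\hat\rho_\perp/2m_b$ of the $b$ field adds $(\Lambda'/2m_b)(1-\hat v_1)\gamma_5$. Insertions of the $1/m_b$ Lagrangian only rescale $\mathcal M$, and operators with a gluon field strength start at second order. Normalizing the axial structure to $f_1$, we obtain

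$$\Phi_B=\Big(\hat v_1+1+\frac{\Lambda'}{m_b}\Big)\gamma_5-\frac{\Lambda'}3(1+\hat v_1)\gamma_5\gamma_\perp^\alpha\frac{\partial}{\partial\rho^\alpha}. \tag{A1}$$

The $D$ projector is the Dirac conjugate, with $m_u=0$. In diagrams (a) and (b) the residual charm momentum enters only through $k$, so

$$\Phi_D=\gamma_5d,\qquad d=\chi_3+\hat v_3+\frac{\bar\Lambda_D}3\gamma_\perp^\alpha(1+\hat v_3)\partial_\alpha. \tag{A2}$$

For the charmonium put $\Pi_0=\gamma_5(1+\hat v_2)$ or $\hat\varepsilon(1+\hat v_2)$. A pair with relative momentum $\kappa\perp v_2$ has the projector [15]

$$\Pi\propto(E+m_c+\hat\kappa)\,\Pi_0\,(E+m_c+\hat\kappa),\qquad E=m_2/2,$$

and the gluon momentum is $k-\kappa$. Expand to second order, average with $\kappa^\alpha\kappa^\beta\to-\frac13zm_c^2g_\perp^{\alpha\beta}$, and normalize to $f_2$. This gives

$$\Pi=\Pi_{\rm loc}+\frac{zm_c}6\{\gamma_\perp^\alpha,\Pi_0\}\partial_\alpha-\frac{zm_c^2}6\Pi_0\,\partial_\perp^2, \tag{A3}$$

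where $\Pi_{\rm loc}=\gamma_5(\chi_2+\hat v_2)$ for $\eta_c$ and $\hat\varepsilon(1+\chi_2\hat v_2)$ for $J/\psi$.

## Appendix B: The amplitudes for $B_s\to\eta_c(J/\psi)D$ decay

Charge conjugation of the $c$–$u$ line turns class II into class I with three changes: the current becomes $V+A$, $a_2\to-a_2$, and $T^a\to\bar T^a=-(T^a)^T$. We write that current as $\Gamma'_\mu=\gamma_\mu(1+\sigma\gamma_5)$, with $\sigma=-1$ for class I and $+1$ for class II.

The color factors are $C_1C_F/3$ for (a) and (b), and $-\sigma a_2C_F$ for (c) and (d), with $C_F=4/3$. Together with $g_s^2$ and the projector normalizations they give the prefactor of Eq. (6).

**The $B$ side.** Diagrams (a) and (b) contain

$$L^{\mu\nu}={\rm tr}\,\Phi_B\Big[\Gamma^\mu\frac{\hat p_b-\hat k+m_b}{(p_b-k)^2-m_b^2}\gamma^\nu+\gamma^\nu\frac{\hat k-\hat l+m_q}{(k-l)^2-m_q^2}\Gamma^\mu\Big]. \tag{B1}$$

Put $v=v_1$, $W=2m_bk_1-k^2$ and

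$$n_a^{\mu\nu}={\rm tr}[(1+\gamma_5)\gamma^\mu\hat k\gamma^\nu\hat v]-2m_bv^\mu v^\nu,\qquad n_b^{\mu\nu}={\rm tr}[(1+\gamma_5)\gamma^\nu\hat k\gamma^\mu\hat v].$$

The derivative term of (A1) requires the traces

$${\rm tr}[(1+\gamma_5)\gamma^\nu\gamma_\alpha\gamma^\mu\gamma_\perp^\alpha]=-g^{\mu\nu}-2v^\mu v^\nu,$$

$${\rm tr}[(1+\gamma_5)\gamma^\nu\hat k\gamma^\mu\hat k_\perp]=2k^\mu k^\nu-k^2g^{\mu\nu}-k_1n_b^{\mu\nu}.$$

Through first order we find $L=n_a/W+n_b/k^2+L_a+L_b$, where

$$L_a^{\mu\nu}=\frac{2\Lambda'}{3W}\Big[v^\mu v^\nu-g^{\mu\nu}+\frac{2m_bk^\mu v^\nu-2k^\mu k^\nu+k^2g^{\mu\nu}+k_1n_a^{\mu\nu}}{W}\Big], \tag{B2}$$

$$L_b^{\mu\nu}=\frac1{k^2}\Big[\Big(\bar\Lambda_B+\frac{\Lambda'}3\Big)\Big(g^{\mu\nu}-2v^\mu v^\nu+\frac{2k_1}{k^2}n_b^{\mu\nu}\Big)-\frac{4\Lambda'}3\frac{k^\mu k^\nu}{k^2}-m_qg^{\mu\nu}\Big]. \tag{B3}$$

**The charm side.** The amplitude is ${\rm tr}[\gamma_\nu\Pi\,\Gamma'_\mu\Phi_D]\,L^{\mu\nu}/k^2$, with the derivatives acting on $L/k^2$. For an odd string $O$ of Dirac matrices with reverse $O^R$, the Chisholm identity reads

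$${\rm tr}[(1+\gamma_5)\gamma^\mu O]\,\Gamma'_\mu=\begin{cases}O^R(1-\gamma_5),&\sigma=-1,\\ O\,(1+\gamma_5),&\sigma=+1.\end{cases}$$

After this step the Levi-Civita traces vanish, because all remaining vectors lie in one plane. Define $\langle G\rangle={\rm tr}[G(1+\gamma_5)d]$. Up to an overall sign, $n_a$ and $n_b$ then give Eq. (9) with

$$X=\langle\gamma_\nu\Pi\hat v_1\gamma^\nu\hat k\rangle,\qquad Y=\langle\gamma_\nu\Pi\hat k\gamma^\nu\hat v_1\rangle,\qquad Z=\langle\hat v_1\Pi\hat v_1\rangle. \tag{B4}$$

The nonderivative parts of $\Pi$ and $d$ give Eqs. (10) and (11), and hence $\mathcal T$.

**The remaining terms.** These are already of first order, so they may be evaluated in the heavy quark limit. With $m_b=1$,

$$v_{12}=\frac{1+3t}{4r},\quad v_{13}=\frac{1-3t}{2r},\quad v_{23}=\frac{1-5t}{4t},\quad k_1=\frac{3\Delta}4,\quad k_2=k_3=\frac\Delta{4r},$$

together with $W=2k^2=\Delta$, $\varepsilon\cdot k=e$ and $\varepsilon\cdot v_3=e/r$.

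Table IV lists the required traces. We write $N_{a,b}^{(j)}$ for the combinations (9) formed from its row $j$, and omit the label for row 0. The denominators $F_a=1/(k^2W)$ and $F_b=1/k^4$ satisfy $F_b=2F_a$, so

$$P_0=N_a+2N_b. \tag{B5}$$

Contracting (B2) and (B3), in which terms proportional to $k^\nu$ do not contribute, gives

$$P_B=\tfrac23\beta_a+\tfrac83\beta_b,\qquad P_q=-\tfrac23(\beta_a+\beta_b)-2T_g, \tag{B6}$$

$$\beta_a=Z-\tfrac12T_g+\frac{2T_k}\Delta+\tfrac34N_a,\qquad\beta_b=T_g-2Z+3N_b.$$

Orthogonally to $v_3$, we have $\partial_\perp\ln F_a=-6k_\perp/\Delta$ and $\partial_\perp\ln F_b=-8k_\perp/\Delta$. Equation (A2) therefore gives

$$3P_D=N_a^{(3)}+2N_b^{(3)}-\frac{6N_a^{(2)}+16N_b^{(2)}}\Delta. \tag{B7}$$

Orthogonally to $v_2$, we have $k_\perp^2=-\Delta(1-9t)/16t$ and

$$\partial_\perp\ln F_a=-\frac{4k_\perp}\Delta,\quad\partial_\perp\ln F_b=-\frac{8k_\perp}\Delta,\quad\frac{\partial_\perp^2F_a}{F_a}=-\frac{2-12t}{t\Delta},\quad\frac{\partial_\perp^2F_b}{F_b}=-\frac{6-30t}{t\Delta}.$$

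Equation (A3) therefore gives

$$6P_H=N_a^{(5)}+2N_b^{(5)}+\frac{(2-12t)N_a+12(1-5t)N_b-4N_a^{(4)}-16N_b^{(4)}+8N_a^{(6)}+32N_b^{(6)}}\Delta. \tag{B8}$$

Finally, diagrams (c) and (d) give

$$P_c=-\sigma\big\langle\gamma_\nu\Pi_0\gamma^\nu(1+r\hat v_1)-2\gamma_\nu\Pi_0\hat v_1\hat k\gamma^\nu\big\rangle=-\sigma(2X-Y+2Z). \tag{B9}$$

Inserting Table IV in (B5)–(B9) yields Table I.

## Appendix C: Some checks of the decay amplitudes

(1) We have $k_\nu n_a^{\mu\nu}=-Wv^\mu$ and $k_\nu n_b^{\mu\nu}=k^2v^\mu$, and also $k_\nu L_a^{\mu\nu}=k_\nu L_b^{\mu\nu}=0$. The $B$ side is thus gauge invariant through first order.

(2) On the charm side, gauge invariance requires $d\,\hat k\,\Pi=0$. The nonderivative terms leave $\bar\Lambda_D(\hat v_3-1)\Pi_0$. They also leave $-zm_c(1+\hat v_3)\gamma_5\hat v_2$ for $\eta_c$, or $-\frac13zm_c(1+\hat v_3)\hat\varepsilon(1+2\hat v_2)$ for $J/\psi$. The derivative terms of (A2) and (A3) cancel these.

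(3) For $t\to0$ the amplitudes must reduce to the twist-two annihilation kernels of [16],

$$\frac1{y(x+y-xy)}+\frac1{x^2y}\ \ \text{(I)},\qquad\frac1{x(x+y-xy)}+\frac1{xy^2}\ \ \text{(II)}.$$

Here $x$ and $y$ are the momentum fractions of $H$ and $D$ supplied by the gluon. Use $\langle(2x-1)^2\rangle=z/3$ and $\langle1-y\rangle=4\bar\Lambda_D/3m_c$, of which $\bar\Lambda_D/m_c$ is already contained in $\mathcal T$. This gives $(P_0,P_D,P_H)=(5,\frac{11}6,4)$ and $(4,\frac53,\frac43)$, as in Table I.

(4) In the appendices of [5], set $x_1=x_3=0$ and $x_2=\frac12$, drop the transverse structure and Sudakov factors, and read $\eta_3^\pm$ as the light-cone components $p_3^\pm$. This reproduces $P_0$ and $P_c$ for all four modes, and the normalization of Eq. (6).

## Appendix D: The amplitudes without $B$–$D$ factorization

At leading power, with $m_b=1$ and static fields $h_1$ and $h_3$, the four diagrams give, up to a common factor,

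$$\begin{aligned}
O_a&=-[\bar q\,\Gamma^\mu(1+r\hat v_2)\gamma^\nu h_1]\,[\bar h_3\gamma_\nu\Pi_0\Gamma'_\mu u],\\
O_b&=2\,[\bar q\,\gamma^\nu\hat k\,\Gamma^\mu h_1]\,[\bar h_3\gamma_\nu\Pi_0\Gamma'_\mu u],\\
O_c&=[\bar q\,\Gamma^\mu h_1]\,[\bar h_3\gamma_\nu\Pi_0\gamma^\nu(\hat v_1+r)\Gamma'_\mu u],\\
O_d&=-2\,[\bar q\,\Gamma^\mu h_1]\,[\bar h_3\gamma_\nu\Pi_0\Gamma'_\mu\hat k\gamma^\nu u].
\end{aligned} \tag{D1}$$

For the $2C_1$ term of Eq. (2), the color structures in class I are

$$T^aT^A\otimes T^AT^a,\qquad T^AT^a\otimes T^AT^a,\qquad T^a\otimes T^AT^AT^a,\qquad T^a\otimes T^AT^aT^A.$$

In class II the second factor contains $\bar T$. In both classes the singlet coefficients are $\frac29(1,1,0,0)$. The octet coefficients are $(\frac76,-\frac13,\frac43,-\frac16)$ in class I and $(\frac13,-\frac76,\frac43,-\frac16)$ in class II.

Take $\eta_c$ at zero recoil, where $v_i=v$, $r=\frac13$ and $k=\frac23v$. Put $J^\mu=\bar q\Gamma^\mu h_1$ and $J'_\mu=\bar h_3\Gamma'_\mu u$, and define

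$$Q_1=J\cdot J',\qquad Q_2=(v\cdot J)(v\cdot J'),\qquad Q=4Q_2-Q_1.$$

We use $\bar h_3\gamma_\nu\Pi_0=2\bar h_3\gamma^\perp_\nu\gamma_5$. Between the chiral and static projectors,

$$\gamma_\perp^\mu\gamma_\perp^\nu\otimes\gamma^\perp_\nu\gamma^\perp_\mu\to3Q_2+2\sigma(Q_1-Q_2).$$

Equation (D1) then becomes

$$(O_a,O_b,O_c,O_d)=\begin{cases}-(\tfrac43Q,\ 8Q_1,\ -4Q_1,\ \tfrac83Q)&\text{class I},\\ (4Q_1,\ \tfrac83Q,\ -4Q_1,\ \tfrac83Q)&\text{class II}.\end{cases} \tag{D2}$$

Let $B_i,\epsilon_i$ (class I) and $B'_i,\epsilon'_i$ (class II) be the singlet and octet matrix elements of $Q_i$, in units of the factorized singlet value. The primed parameters refer to the original fields, so the operator with $T\otimes\bar T$ has the value $-\epsilon'_i$. Weighting (D2) with the color coefficients gives Eq. (13).

In class I the two light flavors differ. Heavy quark symmetry and flavor $SU(3)$ therefore identify $B_i$ and $\epsilon_i$ with the flavor-nonsinglet lifetime parameters.

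In class II the operator turns a heavy quark into a heavy antiquark, as in mixing. Such a connection was used for radiative annihilation decays in [17]. Mixing has an additional contraction with the light fields interchanged. Under that interchange $Q_1\to Q_1$ and $Q_2\to\frac12Q_1-Q_2$, with color structure $\frac13\,1\otimes1+2\,T\otimes T$. Hence

$$\tfrac43\tilde B_1=\tfrac43B'_1+2\epsilon'_1,\qquad\tfrac56\tilde B_2=\tfrac16B'_1+\tfrac23B'_2+\epsilon'_1-2\epsilon'_2. \tag{D3}$$

Solving for $\epsilon'_i$ with $B'_i=1$ gives Eq. (14).

---

**TABLE I.** The functions in Eq. (8).

| | $\eta_c\overline D$ | $\eta_cD$ | $J/\psi\overline D$ | $J/\psi D$ |
|---|---|---|---|---|
| $P_0$ | $5+2t+9t^2$ | $4(1+3t)$ | $5\Delta$ | $4\Delta$ |
| $P_B$ | $\frac{71-190t+279t^2}6$ | $\frac{13+130t-63t^2}3$ | $\frac{71-186t+99t^2}{6\Delta}$ | $\frac{13-48t+27t^2}{3\Delta}$ |
| $P_q$ | $\frac{1+94t-63t^2}6$ | $\frac{5+2t+9t^2}3$ | $\frac{1+42t-27t^2}{6\Delta}$ | $\frac{5+12t-9t^2}{3\Delta}$ |
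| $P_D$ | $\frac{11-106t+207t^2}6$ | $\frac{5-12t+63t^2}3$ | $\frac{11-118t+59t^2}{6\Delta}$ | $\frac{5-34t+5t^2}{3\Delta}$ |
| $P_H$ | $\frac{12-63t+106t^2-135t^3}{3\Delta}$ | $\frac{4(1+2t-5t^2-18t^3)}{3\Delta}$ | $\frac{12-7t-9t^2}{3\Delta}$ | $\frac{4(1+4t-6t^2)}{3\Delta}$ |
| $P_c$ | $4t(5-9t)$ | $-4t(5-9t)$ | $-8t$ | $8t$ |

**TABLE II.** Input parameters. Meson properties and CKM elements are from [18]. The $C_i$ are leading-logarithmic values, and the central scale is $\mu=3.2$ GeV.

| Parameter | Value |
|---|---|
| $m_{B_s},m_{B_d},m_{J/\psi},m_{\eta_c},m_D$ | 5.3669, 5.2797, 3.0969, 2.984, 1.8648 GeV |
| $f_{B_s},f_{B_d},f_{J/\psi},f_{\eta_c},f_D$ | 230.3, 190, 410, 398, 212 MeV |
| $m_c$, $m_b-m_c$ (pole), $m_s$, $m_d$ | $1.4\pm0.1$, 3.4, 0.093, 0 GeV |
| $\tau_{B_s},\tau_{B_d}$ | 1.52 ps |
| moduli of $V_{cb},V_{ub},V_{us},V_{ud},V_{cs},V_{cd}$ | 0.0418, 0.00373, 0.2250, 0.9744, 0.9735, 0.2249 |
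| $(\alpha_s,C_1,C_2)$ at $\mu=1.6$ GeV | $(0.337,\ 1.239,\ -0.475)$ |
| $(\alpha_s,C_1,C_2)$ at $\mu=3.2$ GeV | $(0.247,\ 1.143,\ -0.315)$ |
| $(\alpha_s,C_1,C_2)$ at $\mu=6.4$ GeV | $(0.198,\ 1.088,\ -0.211)$ |

**TABLE III.** Branching ratios. The first error is from $m_c$ and the second from $\mu$. Only central values are given for $B_d$. The last column is the range of central values in [5].

| Mode | $p$ (GeV) | $\mathcal T$ (GeV$^{-3}$) | $\delta$ | This work | pQCD [5] |
|---|---|---|---|---|---|
| $B_s\to\eta_c\overline D$ | 1.125 | 0.374 | 0.373 | $3.3^{+2.6+3.0}_{-1.4-1.2}\times10^{-8}$ | $(41\text{–}72)\times10^{-8}$ |
| $B_s\to\eta_cD$ | 1.125 | 0.368 | 0.284 | $4.2^{+3.1+6.3}_{-1.7-2.0}\times10^{-9}$ | $(80\text{–}125)\times10^{-9}$ |
| $B_s\to J/\psi\overline D$ | 0.996 | $0.277e$ | 0.460 | $2.1^{+1.3+2.9}_{-0.8-1.0}\times10^{-9}$ | $(15\text{–}44)\times10^{-9}$ |
| $B_s\to J/\psi D$ | 0.996 | $0.238e$ | 0.337 | $2.0^{+0.9+2.0}_{-0.6-0.7}\times10^{-10}$ | $(43\text{–}151)\times10^{-10}$ |
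| $B_d\to\eta_c\overline D$ | 1.021 | 0.382 | 0.335 | $3.8\times10^{-7}$ | |
| $B_d\to\eta_cD$ | 1.021 | 0.377 | 0.249 | $1.4\times10^{-10}$ | |
| $B_d\to J/\psi\overline D$ | 0.877 | $0.285e$ | 0.417 | $1.9\times10^{-8}$ | |
| $B_d\to J/\psi D$ | 0.877 | $0.243e$ | 0.309 | $4.9\times10^{-12}$ | |

**TABLE IV.** Traces in the heavy quark limit, multiplied by $4t$ for $\eta_c$ and by $r/e$ for $J/\psi$. The same factor is understood in (B5)–(B9). Row 1 lists $T_g=\langle\gamma_\nu\Pi_0\gamma^\nu\rangle$ and $T_k=\langle\hat v_1\Pi_0\hat k\rangle$. The other rows list $(X,Y,Z)$ after the stated replacement in $\Pi=\Pi_0$, $d=1+\hat v_3$. Orthogonality is to $v_3$ in rows 2–3 and to $v_2$ in rows 4–6, and $\omega=\Delta(1-9t)$.

| Row | Replacement | $\eta_c$ | $J/\psi$ |
|---|---|---|---|
| 0 | none | $(\Delta(1+9t),\ 2\Delta,\ t(1-9t))$ | $(1-3t,\ 2-4t,\ -3t)$ |
| 1 | none | $(-2-6t,\ 0)$ | $(-2,\ -2t)$ |
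| 2 | $d\to r\hat k_\perp(1+\hat v_3)$ | $-\frac\omega4(1+t,\ 2,\ 3t)$ | $\frac14(-\Delta(1-3t),\ -2\Delta(1-6t),\ t(1-9t))$ |
| 3 | $d\to r\gamma_\perp^\alpha(1+\hat v_3)\partial_\alpha$ | $(24t,\ -2+8t+18t^2,\ 0)$ | $(0,\ -2-2t,\ 0)$ |
| 4 | $\Pi\to r\{\hat k_\perp,\Pi_0\}$ | $t\omega\,(1,-1,0)$ | $(-3t\Delta,\ -3t\Delta,\ 2t)$ |
| 5 | $\Pi\to r\{\gamma_\perp^\alpha,\Pi_0\}\partial_\alpha$ | $12t(1+3t)(-1,1,0)$ | $(-4t,\ -4t,\ 0)$ |
| 6 | $\Pi\to t\,\Pi_0\,k_\perp\!\cdot\partial$ | $-\frac\omega4(1+5t,\ 2t,\ 0)$ | $\frac14(-(1-3t)(1-5t),\ 2t(5-9t),\ 0)$ |

---

[1] R. Aaij et al. (LHCb Collaboration), JHEP 02 (2024) 032.

[2] G. Buchalla, A. J. Buras, M. E. Lautenbacher, Rev. Mod. Phys. 68, 1125 (1996).

[3] G. Eilam, M. Ladisa, Y.-D. Yang, Phys. Rev. D 65, 037504 (2002).

[4] Y. Li, C.-D. Lü, C.-F. Qiao, Phys. Rev. D 73, 094006 (2006).

[5] J. Sun, Z. Xiong, Y. Yang, G. Lu, arXiv:1305.0691.

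[6] C.-H. V. Chang, W.-S. Hou, Phys. Rev. D 64, 071501 (2001).

[7] X. Liu, Z.-T. Wei, X.-Q. Li, Eur. Phys. J. C 59, 683 (2009).

[8] D. H. Evans, B. Grinstein, D. R. Nolte, hep-ph/9906528.

[9] G. T. Bodwin, E. Braaten, G. P. Lepage, Phys. Rev. D 51, 1125 (1995).

[10] M. Gremm, A. Kapustin, Phys. Lett. B 407, 323 (1997).

[11] M. Black, M. Lang, A. Lenz, Z. Wüthrich, JHEP 04 (2025) 081.

[12] M. Kirk, A. Lenz, T. Rauh, JHEP 12 (2017) 068.

[13] M. Black et al., arXiv:2603.28516; see also F. Moretti, U. Nierste, P. Reeck, M. Steinhauser, arXiv:2604.24841.

[14] M. Neubert, Phys. Rev. D 46, 1076 (1992); A. G. Grozin, M. Neubert, Phys. Rev. D 55, 272 (1997).

[15] G. T. Bodwin, A. Petrelli, Phys. Rev. D 66, 094011 (2002).

[16] M. Beneke, G. Buchalla, M. Neubert, C. T. Sachrajda, Nucl. Phys. B 606, 245 (2001).

[17] B. Grinstein, R. F. Lebed, Phys. Rev. D 60, 031302 (1999).

[18] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024); Y. Aoki et al. (FLAG), arXiv:2411.04268; D. Hatton et al., Phys. Rev. D 102, 054511 (2020).
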